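\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\FF}{\mathcal F}

\title[A short proof of the dual representation for the open KPZ]
{A short proof of the dual representation for the stationary measure
of the open KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc, Kuznetsov, Wang and Weso{\l}owski proved that exchanging times and
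Laplace variables turns the multipoint Laplace transform of the continuous
dual Hahn process into that of a Doob transform of exponentially killed
Brownian motion. We give a short proof of this duality, including the
construction of the second process and the evaluation of its normalizing
constant. The transition probabilities of the continuous dual Hahn process
have mass one for every value of a parameter, and by uniqueness of Laplace
transforms this fact already gives the Bessel expansion behind the duality.
Atoms need no separate treatment, and a restriction on the Laplace variables
disappears. We use neither Kontorovich--Lebedev inversion nor analytic
continuation in the boundary parameters.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
The open KPZ equation on $[0,1]$, with real boundary parameters $\A,\C$, is
\[
 \partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\zeta,\qquad
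 \partial_xh(t,0)=\C/2,\quad \partial_xh(t,1)=-\A/2,
\]
where $\zeta$ is space-time white noise and solutions are taken in the
Hopf--Cole sense. Corwin and Knizel \cite{CK} constructed a random function
$(H(t))_{t\in[0,1]}$ whose law is stationary for the height increments.
For $\A+\C>0$ they expressed its Laplace transform through the
\emph{continuous dual Hahn process} $\TT$, started from an infinite measure
$\pp_0$. Both objects are recalled below. When $\C>0$, their formula
\cite[Theorem 1.2(5)]{CK} gives
\begin{equation}\label{CK}
 \E\Big[e^{-\sum_{k=1}^d(s_k-s_{k+1})H(t_k)}\Big]
 =e^{\frac14\sum_{k=1}^d(t_k-t_{k-1})s_k^2}\,\psi^{(1/4)}
\end{equation}
for $0=t_0<\dots<t_d=1$ and $\min\{\C,2\}>s_1>\dots>s_{d+1}=0$. Here
\begin{align}
 \psi^{(\tau)}&=\frac1{\mathfrak K}\int
 \E\Big[e^{-\tau\sum_{k=1}^d(t_k-t_{k-1})\TT_{s_k}}\,\Big|\,\TT_0=y\Big]
 \pp_0(\dd y),\label{psi}\\
 \mathfrak K&=\int e^{-\tau y}\,\pp_0(\dd y).\label{K}
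\end{align}

Bryc, Kuznetsov, Wang and Weso{\l}owski \cite[Theorems 1.1--1.3]{BKWW}
constructed a Markov process $Y$ and showed that $\psi^{(\tau)}$ is the Laplace
transform of its increments, provided that $s_d>-\A$. They call this a dual
representation. At its center is a short Fubini computation with tabulated
Mellin transforms of a Bessel function and of a product of two Bessel
functions. Three longer arguments surround that computation. The
Kontorovich--Lebedev transform is used to identify the kernel of $Y$ with that
of a killed Brownian motion. An analytic continuation in $\A$, with repeated
collection of residues, shows that the normalizing constant of $Y$ is finite
and matches it with $\mathfrak K$. Finally, an entrance law theorem of Bryc
\cite{Bryc} moves the initial time of $\TT$ past the atoms.

We prove all three theorems without these arguments and without the Mellin
transform of the product. Apart from standard facts about Brownian motion and
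the gamma function, our only input is that the transition probabilities of
$\TT$ have total mass one. This is part of what it means for $\TT$ to be
defined. Since it holds for every $\C$, it is an identity between two Laplace
transforms, and so it yields an expansion in Bessel functions. One monotone
limit of that expansion gives a Parseval formula. The three theorems then
follow in a few lines each.

\subsection{Main results}
Fix $\tau>0$ and $\A,\C\in\R$ with $\A+\C>0$. The Yakubovich heat kernel is
\begin{equation}\label{pt}
 p_t(x,x')=\int_0^\infty e^{-tu^2}K_{\ii u}(e^x)K_{\ii u}(e^{x'})\,\mu(\dd u),
 \qquad \mu(\dd u)=\frac2\pi\frac{\dd u}{|\Gamma(\ii u)|^2},
\end{equation}
where $K_\xi(r)=\frac12\int_\R e^{-r\cosh w+\xi w}\,\dd w$ is the modified
Bessel function. The first result is \cite[Theorem 1.1]{BKWW}.

\begin{theorem}\label{T1}
The kernel $p_t$ is positive, and
\[
 C=\int_{\R^2}e^{\C x+\A x'}p_\tau(x,x')\,\dd x\,\dd x'<\infty .
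\]
There is a Markov process $(Y_t)_{t\in[0,\tau]}$ such that, whenever
$0=t_0<\dots<t_n=\tau$, the vector $(Y_{t_0},\dots,Y_{t_n})$ has density
\begin{equation}\label{density}
 \frac1C\,e^{\C x_0+\A x_n}\prod_{k=1}^n p_{t_k-t_{k-1}}(x_{k-1},x_k).
\end{equation}
\end{theorem}

We next describe $\TT$ in a notation that covers atoms and densities together.
Appendix \ref{App} matches it with the notation of \cite{BKWW}.
With $\sqrt{-y}=\ii\sqrt y$ for $y>0$, put
\[
 G_\la(y)=\Gamma\Big(\frac{\la+\sqrt{-y}}2\Big)
          \Gamma\Big(\frac{\la-\sqrt{-y}}2\Big).
\]
For $\la>0$ this function is positive on $E_\la=(-\la^2,\infty)$.
For $\alpha$ real, or complex with positive real part, let
\begin{equation}\label{m}
 m_\alpha(\dd y)=\frac{G_\alpha(y)\,1_{y>0}}{8\pi\sqrt y\,|\Gamma(\ii\sqrt y)|^2}\,\dd y
 +\sum_{j\ge0:\ \alpha+2j<0}w_j\,\delta_{-(\alpha+2j)^2}(\dd y),
\end{equation}
where $w_j=|\alpha+2j|/(j!\,\Gamma(1-\alpha-j))$. The sum is empty unless
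$\alpha<0$. For $\theta>0$ and $y\in\R$, define the positive measure
\begin{equation}\label{Q}
 Q_\theta(y,\dd z)=\frac{G_{\theta+\sqrt{-y}}(z)}{\Gamma(\theta)}\,
 m_{\theta-\sqrt{-y}}(\dd z).
\end{equation}
If $\la>0$ and $y\in E_{\la+\theta}$, then all its atoms lie in $E_\la$.

At time $s<\C$ the process $\TT$ takes values in $E_{\C-s}$. Its transition
probabilities, for $s<t<\C$, and its initial measures are
\begin{equation}\label{T}
 \pp_{s,t}(y,\dd z)=\frac{G_{\C-t}(z)}{G_{\C-s}(y)}\,Q_{t-s}(y,\dd z),\qquad
 \pp_s(\dd y)=\kappa\,G_{\C-s}(y)\,m_{\A+s}(\dd y),
\end{equation}
where $\kappa=(\A+\C)(\A+\C+2)/4$. The statement that $\pp_{s,t}(y,\cdot)$ has
mass one, for all admissible $\C,s,t,y$, reads
\begin{equation}\label{mass}
 \int G_\la(z)\,Q_\theta(y,\dd z)=G_{\la+\theta}(y),
 \qquad \la,\theta>0,\quad y\in E_{\la+\theta}.
\end{equation}
This is the classical normalization of the continuous dual Hahn weight
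(Theorem \ref{Wilson}).

\begin{theorem}\label{T2}
Let $n\ge1$, $\C>s_1>\dots>s_n$ and $0=t_0\le t_1\le\dots\le t_n=\tau$. Then
\begin{multline}\label{dual}
 \E\Big[e^{\sum_{k=1}^n s_k(Y_{t_k}-Y_{t_{k-1}})}\Big]\\
 =\frac{2^{\A+\C-1}}{\kappa C}\int
 \E\Big[e^{-\sum_{k=1}^n(t_k-t_{k-1})\TT_{s_k}}\,\Big|\,\TT_{s_n}=y\Big]
 \pp_{s_n}(\dd y)<\infty .
\end{multline}
If $\C>0$, the constant in front of the integral equals $1/\mathfrak K$.
\end{theorem}

The two dual representations in \cite{BKWW} are special cases.

\begin{corollary}\label{Cor}
\begin{enumerate}
\item[(i)] If $s_n>-\A$, then \eqref{dual} holds with
$2^{\A+\C-1}(\kappa C)^{-1}\pp_{s_n}(\dd y)$ replaced by
\[
 \frac{2^{\A+\C}}{16\pi C}\,
 \frac{\big|\Gamma\big(\frac{\A+s_n+\ii\sqrt y}2\big)
 \Gamma\big(\frac{\C-s_n+\ii\sqrt y}2\big)\big|^2}
 {\sqrt y\,|\Gamma(\ii\sqrt y)|^2}\,1_{y>0}\,\dd y .
\]
\item[(ii)] If $\C>s_1>\dots>s_{d+1}=0$ and $0=t_0<\dots<t_d=1$, then
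\[
 \psi^{(\tau)}=\E\Big[e^{-\sum_{k=1}^d(s_k-s_{k+1})(Y_0-Y_{\tau t_k})}\Big].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the measure $m_{\A+s_n}$ has no atoms. For (ii), apply Theorem \ref{T2}
with $n=d+1$ at the times $\tau t_0,\dots,\tau t_d,\tau$, and sum by parts on
the left.
\end{proof}

Part (i) is \cite[Theorem 1.2]{BKWW}. Part (ii) is \cite[Theorem 1.3]{BKWW}
without the hypothesis $s_d>-\A$, whose removal is suggested in
\cite[Remark 1.5]{BKWW}.

\subsection{Application to the stationary measure}
The following is \cite[Proposition 1.4]{BKWW} without the assumption
$\min\{\A,\C\}>-2$.

\begin{proposition}\label{PKPZ}
Let $\A+\C>0$ and $\tau=1/4$, and let $B$ be a standard Brownian motion
independent of $Y$. Then
\begin{equation}\label{H}
 (H(t))_{t\in[0,1]}\stackrel d=(B_{t/2}+Y_0-Y_{t/4})_{t\in[0,1]}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\C>0$. The first factor on the right of \eqref{CK} is the Laplace
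transform of $(B_{t_k/2})_{k\le d}$, and Corollary \ref{Cor}(ii) identifies the
second. So the two sides of \eqref{H}, sampled at $t_1,\dots,t_d$, have the same
Laplace transform on a nonempty open subset of $\R^d$. Hence they have the
same law.

If $\C\le0$, then $\A>0$, and \eqref{H} holds with $\A$ and $\C$ exchanged. The
map $h\mapsto h(1-\cdot)-h(1)$ exchanges $\A$ and $\C$ in the law of $H$, by
\cite[Theorem 1.2(4)]{CK}. It does the same on the right of \eqref{H}, by
\eqref{density} and the symmetry of $p_t$.
\end{proof}

\subsection*{Note on earlier work}
The induction in Section \ref{S4} follows the intertwining scheme of
\cite[Section 6]{BKWW}, which was put in a general framework by Kuznetsov and
Wang \cite{KW}. A parallel computation for $\A,\C>0$ is due to Barraquand and
Le Doussal \cite{BLD}. Our contribution is the way in which the intertwining and
Parseval identities are obtained, at negative as well as positive $y$.
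Beta integrals such as \eqref{mass} are known to follow from the
Kontorovich--Lebedev Parseval identity, see for example \cite{Yak}. We argue in
the opposite direction. The limit in Proposition \ref{P}(iii) is the one by
which Bryc \cite[Section 4]{Bryc} obtains $\pp_s$ from continuous dual Hahn
measures. The Brownian interpretation of \eqref{pt} is classical, see
\cite[Section 4]{MY}. We prove it again because it comes at no extra cost.

Himwich and Wang \cite{HW} obtain a multipoint formula with atoms by iterated
analytic continuation, for generic parameters and closely spaced Laplace
variables. It overlaps with Theorem \ref{T2} and also covers $\A+\C<0$, which we
do not treat. Proposition \ref{PKPZ} is known by other methods: it follows from
the description of $H$ in \cite{DGR,SY}, together with the equivalence proved
in \cite{BK}.

\subsection{Overview of the paper}
Section \ref{S2} establishes three rules for a Bessel transform.
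Theorem \ref{T1} is deduced from them in Section \ref{S3}, and Theorem \ref{T2}
in Section \ref{S4}. The appendix only translates notation.

\section{Killed Brownian motion and a Bessel transform}\label{S2}

\subsection{The semigroup and its eigenfunctions}
Under $\E_x$, let $W$ be a Brownian motion with generator $\dd^2/\dd x^2$ started
at $x$, and put $A_t=\int_0^te^{2W_v}\dd v$. Define
\[
 P_tf(x)=\E_x\big[e^{-A_t}f(W_t)\big],\qquad \chi_\la(x)=(e^x/2)^\la .
\]
Since $A_t\ge0$, we have $P_t\chi_\la\le e^{t\la^2}\chi_\la$. For $t>0$ the
operator $P_t$ has the kernel
\[
 k_t(x,x')=\frac{e^{-(x-x')^2/(4t)}}{\sqrt{4\pi t}}\,
 \E_x\big[e^{-A_t}\,\big|\,W_t=x'\big].
\]
It is positive and continuous, and it is symmetric by time reversal of the
Brownian bridge. For $y\in\R$ consider the real function
\begin{equation}\label{phi}
 \phi_y(x)=4K_{\sqrt{-y}}(e^x)=2\int_\R e^{-e^x\cosh w+w\sqrt{-y}}\,\dd w .
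\end{equation}
It is positive for $y\le0$, and $|\phi_y|\le\phi_0$ for $y\ge0$. We need three
classical facts.

\begin{lemma}\label{L}
Let $\la>0$ and $y\in E_\la$. Then, with absolute convergence,
\begin{align}
 \int_\R\chi_\la\phi_y\,\dd x&=G_\la(y),\label{Mellin}\\
 \int_\R\chi_\la|\phi_y|\,\dd x&\le2^\la G_\la(0)\,e^{-\sqrt y}
 \quad\text{if }y\ge0,\label{decay}\\
 P_t\phi_y&=e^{-ty}\phi_y .\label{eigen}
\end{align}
\end{lemma}

\begin{proof}
The substitution $g=e^{x+w}/2$, $g'=e^{x-w}/2$ turns the left side of
\eqref{Mellin} into the product of Euler's integrals for the two factors of
$G_\la(y)$.

For \eqref{decay}, move the line of integration in \eqref{phi} to $\R+\ii$. The
integrand is entire and $\cos1>1/2$, so
$|\phi_y(x)|\le e^{-\sqrt y}\phi_0(x-\log2)$. Now use \eqref{Mellin}.

The function $e^{-e^x\cosh w}$ is annihilated by
$\partial_x^2-e^{2x}-\partial_w^2$. Integration by parts in \eqref{phi} therefore
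gives $\phi_y''=(e^{2x}-y)\phi_y$, and by It\^o's formula
$e^{ty-A_t}\phi_y(W_t)$ is a local martingale. The inequality
$e^{-v}\le\mathrm{const}\cdot v^{-\la}$, used in \eqref{phi}, gives
$|\phi_y(x)|\le\mathrm{const}\cdot e^{-\la x}$. Since $\sup_{v\le t}e^{-\la W_v}$
is integrable, the local martingale is a martingale. This proves \eqref{eigen}.
\end{proof}

The measures $Q_\theta(y,\cdot)$ and $\pp_s$ have finitely many atoms. In the
variable $u=\sqrt z>0$, their densities are bounded near $0$ and, by Stirling's
formula, grow at most polynomially. Thus $\int e^{-tz}\pp_s(\dd z)<\infty$ for
$t>0$. Using \eqref{decay} for the density and \eqref{Mellin} for the atoms, we
also get
\begin{equation}\label{Fubini}
 \iint\chi_\la(x)\,|\phi_z(x)|\,\dd x\,Q_\theta(y,\dd z)<\infty,
 \qquad \la,\theta>0,\quad y\in E_{\la+\theta}.
\end{equation}

\subsection{Three rules}
For $\la>0$, let $\FF_\la$ be the set of Borel functions $f$ with
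$0\le f\le\mathrm{const}\cdot\chi_\la$. For $f\in\FF_\la$ put
\[
 \widehat f(y)=\int_\R f(x)\phi_y(x)\,\dd x,\qquad y\in E_\la .
\]
By \eqref{Mellin}, $\widehat{\chi_\la}=G_\la$. We shall use uniqueness of Laplace
transforms in the following form: two functions on $\R^k$ whose two-sided Laplace
transforms converge absolutely and agree on a nonempty open set are equal almost
everywhere.

\begin{proposition}\label{P}
Let $\la>0$ and $f\in\FF_\la$.
\begin{enumerate}
\item[(i)] For $t\ge0$ we have $P_tf\in\FF_\la$ and
$\widehat{P_tf}(y)=e^{-ty}\widehat f(y)$ on $E_\la$.
\item[(ii)] For $\theta>0$ we have $\chi_\theta f\in\FF_{\la+\theta}$ and
\[
 \widehat{\chi_\theta f}(y)=\int\widehat f(z)\,Q_\theta(y,\dd z),
 \qquad y\in E_{\la+\theta}.
\]
\item[(iii)] If $\widehat f\ge0$ on $E_\la$ and $\alpha>-\la$, then, as an
identity in $[0,\infty]$,
\[
 \int_\R\chi_\alpha f\,\dd x=\frac12\int\widehat f(z)\,m_\alpha(\dd z).
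\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first claim follows from $P_t\chi_\la\le e^{t\la^2}\chi_\la$. In
particular $(P_tf)\phi_y$ is integrable, so the second follows from Fubini's
theorem, the symmetry of $k_t$, and \eqref{eigen}.

(ii) Fix $y\in E_{\la+\theta}$. By \eqref{Fubini}, the integral
$\Phi(x)=\int\phi_z(x)\,Q_\theta(y,\dd z)$ converges for almost every $x$. For
every $\la'\ge\la$, formulas \eqref{Fubini}, \eqref{Mellin} and \eqref{mass} give
\[
 \int_\R\chi_{\la'}\Phi\,\dd x=\int G_{\la'}(z)\,Q_\theta(y,\dd z)
 =G_{\la'+\theta}(y)=\int_\R\chi_{\la'}\,\chi_\theta\phi_y\,\dd x .
\]
Hence $\Phi=\chi_\theta\phi_y$ almost everywhere. Multiply by $f$ and integrate,
using \eqref{Fubini} once more.

(iii) Take $\xi>\max\{0,-\alpha\}$ and apply (ii) with $\theta=\alpha+\xi$ and
$y=-\xi^2$. This point lies in $E_{\la+\theta}$ because $\alpha>-\la$. With
$\beta=\alpha+2\xi$, definition \eqref{Q} gives
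$Q_\theta(y,\cdot)=G_\beta\,m_\alpha/\Gamma(\theta)$, and we have
$\Gamma(\theta)\Gamma(\xi)=G_\beta(-\alpha^2)$. The substitution $g=e^{x+w}/2$ in
\eqref{phi} gives
\[
 \chi_\theta(x)\phi_y(x)
 =2\chi_\alpha(x)\int_0^\infty e^{-g-\chi_2(x)/g}g^{\xi-1}\,\dd g
 =2\Gamma(\xi)\,\chi_\alpha(x)\,\E\big[e^{-\chi_2(x)/\gamma_\xi}\big],
\]
where $\gamma_\xi$ is a gamma variable of shape $\xi$. After division by
$2\Gamma(\xi)$, rule (ii) therefore becomes
\[
 \int_\R\chi_\alpha(x)f(x)\,\E\big[e^{-\chi_2(x)/\gamma_\xi}\big]\,\dd x
 =\frac12\int\widehat f(z)\,\frac{G_\beta(z)}{G_\beta(-\alpha^2)}\,m_\alpha(\dd z).
\]
Let $\xi\to\infty$. The expectation on the left increases to $1$, because
$\gamma_\xi$ increases stochastically to $\infty$. The measure $m_\alpha$ is
carried by $[-\alpha^2,\infty)$. On this set, Euler's product for the gamma
function shows that
\[
 \frac{G_\beta(z)}{G_\beta(-\alpha^2)}
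 =\prod_{j\ge0}\Big(1+\frac{z+\alpha^2}{(\beta+2j)^2-\alpha^2}\Big)^{-1}
\]
also increases to $1$. Monotone convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
Let $t,\la>0$ and $\alpha>-\la$. Rules (i) and (iii) of Proposition \ref{P}, the
latter applied to $f=P_t\chi_\la$, give
\begin{equation}\label{two}
 \int_{\R^2}\chi_\alpha(x)\,k_t(x,x')\,\chi_\la(x')\,\dd x\,\dd x'
 =\frac12\int e^{-ty}G_\la(y)\,m_\alpha(\dd y).
\end{equation}
For $\alpha>0$ there are no atoms, and the right side equals
\[
 \frac1{16}\int_0^\infty e^{-tu^2}G_\alpha(u^2)G_\la(u^2)\,\mu(\dd u)
 =\int_{\R^2}\chi_\alpha(x)\,p_t(x,x')\,\chi_\la(x')\,\dd x\,\dd x'.
\]
The last step uses \eqref{pt} and \eqref{Mellin}. The integrals converge
absolutely because $|\phi_{u^2}|\le\phi_0$ and
$\int e^{-tu^2}\mu(\dd u)<\infty$. The same bounds show that $p_t$ is continuous.
By uniqueness of Laplace transforms, $p_t=k_t>0$.

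If $\C>0$, then \eqref{two} with $(t,\alpha,\la)=(\tau,\A,\C)$ says that
\begin{equation}\label{CK-const}
 C=2^{\A+\C-1}\,\mathfrak K/\kappa<\infty .
\end{equation}
Otherwise $\A>0$, and $C$ is finite because it is symmetric in $\A$ and $\C$.
We may therefore define the law of a continuous process $Y$ on $[0,\tau]$ by
\[
 \E[F(Y)]=\frac1C\int_\R e^{\C x}\,\E_x\big[e^{\A W_\tau-A_\tau}F(W)\big]\,\dd x .
\]
The Markov property of $W$ gives the densities \eqref{density}. Each is a product
of functions of consecutive pairs of variables, so $Y$ is Markov. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}
Write $\Delta_k=t_k-t_{k-1}$ and define
\[
 f_1=P_{\Delta_1}\chi_{\C-s_1},\qquad
 f_k=P_{\Delta_k}\big(\chi_{s_{k-1}-s_k}\,f_{k-1}\big),\quad 2\le k\le n .
\]
Then $f_k\in\FF_{\C-s_k}$. We have
\[
 \C x_0+\A x_n+\sum_{k=1}^ns_k(x_k-x_{k-1})
 =(\C-s_1)x_0+\sum_{k=1}^{n-1}(s_k-s_{k+1})x_k+(\A+s_n)x_n,
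\]
and the coefficients on the right add up to $\A+\C$. Integrate
$x_0,\dots,x_{n-1}$ in turn against \eqref{density}, with $x_k=x_{k-1}$ when
$\Delta_k=0$. Since $p_t=k_t$ is symmetric, we obtain
\begin{equation}\label{left}
 \E\Big[e^{\sum_{k=1}^ns_k(Y_{t_k}-Y_{t_{k-1}})}\Big]
 =\frac{2^{\A+\C}}C\int_\R\chi_{\A+s_n}f_n\,\dd x .
\end{equation}

On the dual side, for $y\in E_{\C-s_k}$ put
\[
 \Psi_k(y)=\E\Big[e^{-\sum_{j=1}^k\Delta_j\TT_{s_j}}\,\Big|\,\TT_{s_k}=y\Big].
\]
Thus $\Psi_1(y)=e^{-\Delta_1y}$ and
$\Psi_k(y)=e^{-\Delta_ky}\int\Psi_{k-1}(z)\,\pp_{s_k,s_{k-1}}(y,\dd z)$.
We claim that $\widehat{f_k}=G_{\C-s_k}\Psi_k$. For $k=1$ this is rule (i) of
Proposition \ref{P}. If it holds for $k-1$, then rules (i), (ii) and definition
\eqref{T} give
\[
 \widehat{f_k}(y)
 =e^{-\Delta_ky}\int G_{\C-s_{k-1}}(z)\Psi_{k-1}(z)\,Q_{s_{k-1}-s_k}(y,\dd z)
 =G_{\C-s_k}(y)\Psi_k(y).
\]
In particular $\widehat{f_n}\ge0$. Since $\A+s_n>-(\C-s_n)$, rule (iii) applies:
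\[
 \int_\R\chi_{\A+s_n}f_n\,\dd x
 =\frac12\int\Psi_n\,G_{\C-s_n}\,\dd m_{\A+s_n}
 =\frac1{2\kappa}\int\Psi_n\,\dd\pp_{s_n}.
\]
Together with \eqref{left}, this is the equality in \eqref{dual}. For $\C>0$ the
constant is $1/\mathfrak K$ by \eqref{CK-const}.

It remains to check finiteness. If $\Delta_n>0$, the right side of \eqref{dual} is
finite, because each $\TT_{s_j}$ is bounded below and so
$\Psi_n(y)\le\mathrm{const}\cdot e^{-\Delta_ny}$. The general case reduces to this
one by dropping final terms with $\Delta_k=0$ from the left side. \qed

\appendix
\section{Continuous dual Hahn process}\label{App}
We check that \eqref{T} agrees with \cite[Appendix C]{BKWW}, which extends the
definition in \cite{CK} following \cite{Bryc}. There, $\pp_{s,t}(y,\dd z)$ is the
orthogonality probability measure of the continuous dual Hahn polynomials in the
variable $z/4$, with parameters $\frac{\C-t}2$ and $\frac{t-s\pm\sqrt{-y}}2$. The
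kernel is also defined for $y\notin E_{\C-s}$, but a process started from one of
the measures $\pp_s$ is never at such a point. The explicit form of the
orthogonality measure is classical \cite{Wilson},
\cite[(9.3.2) and (9.3.3)]{KLS}.

\begin{theorem}\label{Wilson}
Let $\la>0$. Let $\alpha,\beta$ be complex conjugates with positive real part, or
real numbers with $\alpha\le\beta$, $\alpha+\beta>0$ and $\alpha+\la>0$. The
continuous dual Hahn polynomials in the variable $z/4$ with parameters
$\alpha/2,\beta/2,\la/2$ are orthogonal with respect to the probability measure
\[
 \frac{G_\la(z)\,G_\beta(z)\,m_\alpha(\dd z)}
 {\Gamma\big(\frac{\alpha+\beta}2\big)\Gamma\big(\frac{\la+\alpha}2\big)
  \Gamma\big(\frac{\la+\beta}2\big)} .
\]
\end{theorem}

To read this off from \cite{KLS}, substitute $z=4x^2$. The boundary value
$\alpha=0$ is included by dominated convergence. The point masses take the form
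printed there once we write, with $(\cdot)_j$ the Pochhammer symbol,
\begin{equation}\label{atoms}
\begin{aligned}
 w_j&=\frac{(-1)^j(\alpha+2j)(\alpha)_j}{\alpha\,j!\,\Gamma(-\alpha)},\\
 G_\beta\big(-(\alpha+2j)^2\big)&=(-1)^j\,
 \Gamma\big(\tfrac{\beta+\alpha}2\big)\Gamma\big(\tfrac{\beta-\alpha}2\big)
 \frac{\big(\frac{\alpha+\beta}2\big)_j}{\big(1+\frac{\alpha-\beta}2\big)_j},
\end{aligned}
\end{equation}
and likewise for $G_\la$.

For $\la,\theta>0$ and $y\in E_{\la+\theta}$, the parameters
$\alpha=\theta-\sqrt{-y}$ and $\beta=\theta+\sqrt{-y}$ satisfy the hypotheses of
Theorem \ref{Wilson}, and the denominator equals
$\Gamma(\theta)G_{\la+\theta}(y)$. This gives \eqref{mass} and the first formula
in \eqref{T}. For the second formula, take $\alpha=\A+s$ and $\beta=\C-s$. The
density of $\kappa G_\beta m_\alpha$ is the one given in \cite[Appendix C]{BKWW},
and the masses $p_j(s)$ listed there are $\kappa$ times the product of the two
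expressions in \eqref{atoms}.

\end{document}
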